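\documentclass[a4paper,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\newcommand{\q}{\mathfrak{q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Bijective left non-degenerate solutions]{Bijective left non-degenerate
set-theoretic solutions of the Yang--Baxter equation and the diagonal map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colazzo, Jespers, Van Antwerpen and Verwimp, completing work of Castelli, Catino
and Stefanelli, showed that bijectivity and right non-degeneracy are equivalent
for finite left non-degenerate set-theoretic solutions of the Yang--Baxter
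equation. We deduce both implications at once from a one-line identity for the
diagonal map. No auxiliary algebraic structure is needed, and only the first of
the three components of the Yang--Baxter equation is used. Hence the equivalence
also holds for maps that need not be solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Yang--Baxter equation, which goes back to Yang \cite{Ya} and Baxter
\cite{Ba}, is the braid relation for a linear operator on the tensor square of a
vector space. Drinfeld \cite{Dr} proposed to study its combinatorial version, in
which one asks for a set $X$ and a map $r\colon X^2\to X^2$ with
\[
 (r\times\id)(\id\times r)(r\times\id)=(\id\times r)(r\times\id)(\id\times r).
\]
Such a pair $(X,r)$ will be called a \emph{solution}. For any map
$r\colon X^2\to X^2$ we write $r(x,y)=(\lambda_x(y),\rho_y(x))$. We call $r$
\emph{left non-degenerate} when every $\lambda_x$ is a permutation of $X$,
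\emph{right non-degenerate} when every $\rho_y$ is, and \emph{non-degenerate}
when both conditions hold. A left non-degenerate map has a \emph{diagonal map}
\[
 \q\colon X\to X\colon x\mapsto\lambda_x^{-1}(x).
\]

Rump \cite[Theorem 2]{Ru05} and Jespers and Okni\'nski
\cite[Corollary 2.3]{JO} proved that a finite left non-degenerate solution with
$r^2=\id$ is right non-degenerate. Ced\'o, Jespers and Verwimp
\cite[Questions 4.2 and 4.3]{CJV} asked whether it suffices that $r$ be
bijective, and whether, conversely, non-degeneracy forces $r$ to be bijective.
Castelli, Catino and Stefanelli \cite[Corollary 6]{CCS} answered the first
question. Colazzo, Jespers, Van Antwerpen and Verwimp answered the second for
finite sets, and so obtained the following result \cite[Theorem 3.1]{CJVV}.

\begin{thmx}\label{thmA}
For a left non-degenerate solution $(X,r)$ on a finite set $X$, the map $r$ is
bijective if and only if it is right non-degenerate.
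\end{thmx}

The earlier proofs treat the two implications separately. Each first shows that
$\q$ is bijective and then draws the conclusion from a further argument. When
$r$ is bijective, \cite{CCS} obtains the first step by adapting an argument of
Jedli\v{c}ka, Pilitowska and Zamojska-Dzienio \cite[Proposition 4.7]{JPZ}, and
takes the second from Rump's theory of $q$-cycle sets
\cite[Corollary 2 of Proposition 8]{Ru19}. In \cite{CJVV} both implications are
proved in the structure monoid, regarded as a YB-semitruss, by means of the
derived solution. Jedli\v{c}ka and Pilitowska \cite[Section 3]{JP} later showed
by direct calculation that $\q$ is bijective for every non-degenerate solution,
finite or not. Together with \cite[Lemma 3.3]{CJVV}, this implies that every
non-degenerate solution is bijective.

The purpose of this note is to give a single, shorter argument for both
implications. In Section~\ref{sec:finite} we check that
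\[
 r(x,y)=(u,v)\quad\text{implies}\quad \q(u)=\lambda_v\q(y).
\]
Under either hypothesis of Theorem~\ref{thmA} this makes $\q$ bijective. The same
identity then says that, for given $v$, the elements $u$ and $y$ determine each
other. So $(x,y)\mapsto(u,v)$ is bijective exactly when $(x,y)\mapsto(y,v)$ is,
and this is the theorem.

For bijective $r$, the identity is a reformulation of \cite[Lemma 3.4]{CJVV},
and it is a special case of the first axiom of a $q$-cycle set. In \cite{JPZ},
\cite[Lemma 4]{CCS} and \cite[Proposition 3.5]{CJVV}, identities of this type
are iterated to show that $\q$ is onto. Our Lemma~\ref{lem:diagonal} is that
idea, with a comparison of two cardinalities in place of the iteration. The case
$v=y$ of the identity appears in \cite[Section 3]{JP}. What we have not found in
the literature is that this one identity serves under both hypotheses and also
performs the second step, through the factorization \eqref{eq:factor} of $r$.
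This removes the need for Rump's criterion, for the derived solution and for any
computation with the second or third component of the Yang--Baxter equation. In
particular, Theorem~\ref{thmA} holds under a weaker assumption
(Theorem~\ref{thm:main}).

Section~\ref{sec:infinite} is not needed for Theorem~\ref{thmA}. There we add one
short computation and recover the following combination of the results of
\cite{Ru19}, \cite{CJVV} and \cite{JP} on arbitrary sets.

\begin{thmx}\label{thmB}
A left non-degenerate solution $(X,r)$ is right non-degenerate if and only if
both $r$ and $\q$ are bijective.
\end{thmx}

None of the results cited above is used in the proofs.

\section{Finite left non-degenerate solutions and the diagonal map}
\label{sec:finite}

Let $r(x,y)=(u,v)$ and $z\in X$. The two sides of the Yang--Baxter equation send
$(x,y,z)$ to triples with first entries $\lambda_u\lambda_v(z)$ and
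$\lambda_x\lambda_y(z)$. Hence every solution satisfies
\begin{equation}\label{eq:first}
 \lambda_x\lambda_y=\lambda_u\lambda_v\quad\text{whenever}\quad r(x,y)=(u,v).
\end{equation}
This is condition \textbf{l1} of Gateva-Ivanova and Majid \cite{GIM}.
Theorem~\ref{thmA} is therefore a special case of the following statement.

\begin{theorem}\label{thm:main}
Let $X$ be a finite set and let $r\colon X^2\to X^2$ be a left non-degenerate map
satisfying \eqref{eq:first}. Then $r$ is bijective if and only if it is right
non-degenerate.
\end{theorem}

In the next two lemmas $r\colon X^2\to X^2$ is a left non-degenerate map
satisfying \eqref{eq:first}.

\begin{lemma}\label{lem:key}
If $r(x,y)=(u,v)$, then $\q(u)=\lambda_v\q(y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:first},
$\lambda_u\lambda_v\q(y)=\lambda_x\lambda_y\q(y)=\lambda_x(y)=u$.
Now apply $\lambda_u^{-1}$.
\end{proof}

\begin{lemma}\label{lem:diagonal}
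If $X$ is finite and $r$ is bijective or right non-degenerate, then $\q$ is
bijective.
\end{lemma}

\begin{proof}
Put $Q=\q(X)$, fix $v\in X$ and consider the equation $r(x,y)=(u,v)$. If $r$ is
bijective, it can be solved for every $u$, so Lemma~\ref{lem:key} gives
$Q\subseteq\lambda_v(Q)$. If $r$ is right non-degenerate, it can be solved for
every $y$ (take $x=\rho_y^{-1}(v)$), so Lemma~\ref{lem:key} gives
$\lambda_v(Q)\subseteq Q$. The finite sets $Q$ and $\lambda_v(Q)$ have the same
size, so in both cases they are equal. Hence $v=\lambda_v\q(v)\in Q$. Thus $\q$
is surjective, and therefore bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under either hypothesis $\q$ is bijective, by Lemma~\ref{lem:diagonal}. By
Lemma~\ref{lem:key}, we then have
\begin{equation}\label{eq:factor}
 r=\beta\alpha,\quad\text{where}\quad
 \alpha(x,y)=(y,\rho_y(x))\quad\text{and}\quad
 \beta(y,v)=(\q^{-1}\lambda_v\q(y),\,v).
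\end{equation}
The map $\beta$ is bijective, because each $\q^{-1}\lambda_v\q$ is. So $r$ is
bijective if and only if $\alpha$ is, that is, if and only if every $\rho_y$ is
bijective.
\end{proof}

This completes the proof of Theorem~\ref{thmA}. The following examples show that
Theorem~\ref{thm:main} is strictly more general, and that \eqref{eq:first} cannot
be dropped from either implication.

\begin{example}
Let $f$ and $g$ be permutations of $X$. The map $r(x,y)=(f(y),g(x))$ is left
non-degenerate and satisfies \eqref{eq:first}, but it is a solution only if
$fg=gf$.
\end{example}

\begin{example}
On $X=\mathbb{Z}/2\mathbb{Z}$, the left non-degenerate map $r(x,y)=(x+y,y)$ is
bijective but not right non-degenerate. The map $r(x,y)=(x+y,x+y)$ is
non-degenerate but not bijective.
\end{example}

\section{Non-degenerate solutions of arbitrary cardinality}
\label{sec:infinite}

We now prove Theorem~\ref{thmB}. The factorization \eqref{eq:factor} holds on any
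set, provided $\q$ is bijective, so only Lemma~\ref{lem:diagonal} needs a
substitute. For this we use the middle component of the Yang--Baxter equation:
\begin{equation}\label{eq:second}
 \rho_{\lambda_v(z)}(u)=\lambda_{\rho_{\lambda_y(z)}(x)}\rho_z(y)
 \quad\text{whenever}\quad r(x,y)=(u,v)\text{ and }z\in X.
\end{equation}
In the next lemma, injectivity is due to \cite[Lemma 3.2]{CJVV} and surjectivity
to \cite{JP}. The computation for injectivity is essentially the one in
\cite[Section 3]{JP}.

\begin{lemma}\label{lem:infinite}
The diagonal map of a non-degenerate solution $(X,r)$ is bijective.
\end{lemma}

\begin{proof}
The inclusion $\lambda_v(Q)\subseteq Q$ in the proof of
Lemma~\ref{lem:diagonal} did not use finiteness. It gives
$v=\lambda_v\q(v)\in Q$ for every $v\in X$, so $\q$ is surjective.

Let $x\in X$ and put $y=\q(x)$, $z=\q(y)$ and $v=\rho_y(x)$. Then
$r(x,y)=(x,v)$, so $\lambda_v=\lambda_y$ by \eqref{eq:first}. In particular,
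$\lambda_v(z)=\lambda_y(z)=y$, and \eqref{eq:second} becomes
\[
 \rho_y(x)=\lambda_v\rho_z(y)=\lambda_y\rho_{\q(y)}(y).
\]
As $\rho_y$ is injective, $x$ is determined by $y=\q(x)$. So $\q$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
On both sides of the equivalence $\q$ is bijective, by Lemma~\ref{lem:infinite}
or by assumption. Then \eqref{eq:factor} shows, as before, that $r$ is bijective
if and only if it is right non-degenerate.
\end{proof}

We close with Rump's example \cite{Ru05} (see also \cite[Section 4]{CJV}), which
shows that finiteness is needed in Lemma~\ref{lem:diagonal} and in
Theorem~\ref{thmA}.

\begin{example}
On $X=\mathbb{Z}$, the maps $\lambda_x(y)=y+\min(x,0)$ and
$\rho_y(x)=x-\min(\lambda_x(y),0)$ define a left non-degenerate solution with
$r^2=\id$. It is not right non-degenerate, since $\rho_0(x)=\max(x,0)$. Also
$\q(x)=\max(x,0)$, so $Q$ is the set of non-negative integers, and the inclusion
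$Q\subseteq\lambda_v(Q)$ is strict for every $v<0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ba}
R.~J. Baxter.
\newblock Partition function of the eight-vertex lattice model.
\newblock {\em Ann. Physics}, 70:193--228, 1972.

\bibitem{CCS}
M.~Castelli, F.~Catino, and P.~Stefanelli.
\newblock Left non-degenerate set-theoretic solutions of the Yang--Baxter
equation and dynamical extensions of q-cycle sets.
\newblock arXiv:2001.10774.

\bibitem{CJV}
F.~Ced\'o, E.~Jespers, and C.~Verwimp.
\newblock Structure monoids of set-theoretic solutions of the Yang--Baxter
equation.
\newblock {\em Publ. Mat.}, 65:499--528, 2021.

\bibitem{CJVV}
I.~Colazzo, E.~Jespers, A.~Van~Antwerpen, and C.~Verwimp.
\newblock Left non-degenerate set-theoretic solutions of the Yang--Baxter
equation and semitrusses.
\newblock {\em J. Algebra}, 610:409--462, 2022. arXiv:2109.04978.

\bibitem{Dr}
V.~G. Drinfeld.
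\newblock On some unsolved problems in quantum group theory.
\newblock In {\em Quantum groups (Leningrad, 1990)}, volume 1510 of
{\em Lecture Notes in Math.}, pages 1--8. Springer, Berlin, 1992.

\bibitem{GIM}
T.~Gateva-Ivanova and S.~Majid.
\newblock Matched pairs approach to set theoretic solutions of the Yang--Baxter
equation.
\newblock {\em J. Algebra}, 319:1462--1529, 2008.

\bibitem{JP}
P.~Jedli\v{c}ka and A.~Pilitowska.
\newblock Diagonals of solutions of the Yang--Baxter equation.
\newblock arXiv:2402.15652.

\bibitem{JPZ}
P.~Jedli\v{c}ka, A.~Pilitowska, and A.~Zamojska-Dzienio.
\newblock The retraction relation for biracks.
\newblock {\em J. Pure Appl. Algebra}, 223:3594--3610, 2019.

\bibitem{JO}
E.~Jespers and J.~Okni\'nski.
\newblock Monoids and groups of $I$-type.
\newblock {\em Algebr. Represent. Theory}, 8:709--729, 2005.

\bibitem{Ru05}
W.~Rump.
\newblock A decomposition theorem for square-free unitary solutions of the
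quantum Yang--Baxter equation.
\newblock {\em Adv. Math.}, 193:40--55, 2005.

\bibitem{Ru19}
W.~Rump.
\newblock A covering theory for non-involutive set-theoretic solutions to the
Yang--Baxter equation.
\newblock {\em J. Algebra}, 520:136--170, 2019.

\bibitem{Ya}
C.~N. Yang.
\newblock Some exact results for the many-body problem in one dimension with
repulsive delta-function interaction.
\newblock {\em Phys. Rev. Lett.}, 19:1312--1315, 1967.

\end{thebibliography}

\end{document}
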